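\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{cor1}{Corollary 1}
\newtheorem*{cor2}{Corollary 2}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
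\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Bfr}{\mathfrak{B}}
\newcommand{\Jfr}{\mathfrak{J}}
\newcommand{\pfr}{\mathfrak{p}}
\newcommand{\Sbar}{\overline{S}}
\newcommand{\Xv}{\check{X}}
\newcommand{\sus}{\mathrm{ss}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gr}{Gr}

\title{Tautological rings of non-compact orthogonal Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the tautological subring of the Chow ring of the special fiber of every non-compact spinor Shimura variety and every Hilbert-Siegel variety over a totally real field, at an odd prime of good reduction. There is one relation beyond those that hold on the compact dual, as predicted by a conjecture of Cooper. In the orthogonal case, we obtain it by averaging supersingular cycles that come from a Hilbert modular variety for a quadratic extension of the base field.
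\end{abstract}

\maketitle

\section*{Introduction}

The Chern classes of automorphic vector bundles generate a subring of the rational Chow ring of a Shimura variety, called the tautological ring. In characteristic $p$, it is spanned by the classes of the Ekedahl-Oort strata. For a toroidal compactification of a Shimura variety of Hodge type, Wedhorn and Ziegler identified this ring with the Chow ring of the compact dual (\cite{WZ}). Further relations appear when the boundary is removed, and the problem is to find all of them.

The answer has been known for two families. Van der Geer showed that on the moduli space of principally polarized abelian varieties, the only new relation is the vanishing of the top Chern class of the Hodge bundle (\cite{vdG}). Cooper obtained the analogous result for Hilbert modular varieties (\cite{Co1}), and proposed a general description in terms of sub flag varieties of the compact dual (\cite[Conj.~1.0.1]{Co2}). In the orthogonal case, van der Geer and Katsura proved that the $18$th power of the Hodge class vanishes on the moduli space of polarized K3 surfaces (\cite{GK}). All these relations come from the Grothendieck-Riemann-Roch theorem for a universal family. The corresponding problem in Betti cohomology was solved for all groups by Franke (\cite{Fr}), using Eisenstein series. That method gives no rational equivalences.

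Here we solve the problem for orthogonal Shimura varieties of arbitrary dimension over an arbitrary totally real field. Riemann-Roch for the Kuga-Satake family is of no help in general, because its relative dimension is too large. We use it only for Hilbert-Siegel varieties, and then move the resulting relation to larger groups through the supersingular locus. We do not prove Cooper's conjecture for all groups: unitary groups, and groups of hermitian or skew-hermitian forms over quaternion algebras, are not treated.

\subsection*{Shimura varieties and compact duals}
Let $F$ be a totally real field of degree $d$, with set of real embeddings $\Sigma$, and let $p$ be an odd prime unramified in $F$. We consider the following Shimura data $(G,X)$.
\begin{enumerate}
\item[(Sp)] $G$ is the subgroup of $\Res_{F/\QQ}GSp_{2g}$ where the multiplier lies in $\GG_m$, with $g\geq 1$.
\item[(O)] $G$ is the subgroup of $\Res_{F/\QQ}GSpin(V)$ where the spinor norm lies in $\GG_m$. Here $V$ is an isotropic quadratic space over $F$, of signature $(n,2)$ at every real place with $n\geq 3$, which has a self-dual $\Ocal_{F,(p)}$-lattice.
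\end{enumerate}
In case (O), the Witt index of $V$ is $1$ or $2$, and it is $2$ as soon as $n\geq 5$. We write (O1) and (O2) for the two subcases.

Let $S_K$ be the geometric special fiber of the integral canonical model, at a neat level $K$ which is hyperspecial at $p$. All Chow groups have rational coefficients. Let $\Xv$ be the compact dual and put $R:=\CH^*(\Xv)$. The tautological ring $T(S_K)\subset \CH^*(S_K)$ is a quotient of $R$. The compact dual $\Xv_1$ of a largest proper rational boundary component embeds in $\Xv$, and we denote by $\alpha\in R$ its class. Up to a nonzero scalar,
\[
\alpha=\prod_{\tau\in\Sigma}\lambda_{g,\tau}\quad\text{(Sp)},\qquad
\alpha=\prod_{\tau\in\Sigma}h_\tau^{n}\quad\text{(O1)},\qquad
\alpha=\prod_{\tau\in\Sigma}h_\tau^{n-1}\quad\text{(O2)}.
\]
Here $\lambda_{g,\tau}$ is the top Chern class of the tautological bundle on a Lagrangian Grassmannian, and $h_\tau$ is the hyperplane class of a quadric.

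\subsection*{The boundary relation}
The ideal $(\alpha)$ consists of the classes pushed forward from $\Xv_1$. We show that these are exactly the classes which vanish on $S_K$.

\begin{thm1}[Th.~\ref{main}]
In cases \textup{(Sp)} and \textup{(O)}, one has $T(S_K)=R/(\alpha)$. Moreover, $T(S_K)$ injects into the $\ell$-adic cohomology of $S_K$ for every $\ell\neq p$.
\end{thm1}

The case (Sp) is a direct extension of the results of van der Geer ($F=\QQ$) and Cooper ($g=1$). The main assertion is the vanishing of $\alpha$ in case (O2). For $F=\QQ$ we give a second proof of this vanishing, by Borcherds products, which is valid in characteristic zero (Prop.~\ref{charzero}). It does not extend to $F\neq\QQ$, where the special cycles have codimension at least $d$.

\begin{cor1}
The space of linear relations in $\CH^*(S_K)$ between the classes of the closed Ekedahl-Oort strata has dimension $2^{(g-1)d}$ in case \textup{(Sp)}, $1$ in case \textup{(O1)}, and $2^d$ in case \textup{(O2)}.
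\end{cor1}

Let $\omega$ be the class of the Hodge line bundle, and let $\rho$ be the $\QQ$-rank of $G^{\rm ad}$. Thus $\rho$ is $g$, $1$ and $2$ in the three cases.

\begin{cor2}
The largest integer $m$ such that $\omega^m\neq 0$ in $\CH^*(S_K)$ is $\dim(S_K)-\rho$. All tautological classes of higher degree vanish.
\end{cor2}

\subsection*{Supersingular cycles}
A morphism of Shimura varieties does not push tautological classes forward to tautological classes. In cohomology, one can correct this by averaging over Hecke operators, as in the work of Venkataramana (\cite{Ve}). On Chow groups the Hecke action is not known to be locally finite, so there is no such average in general. There is one for cycles on the supersingular locus.

A cycle $z$ with proper support on $S_K$ has a \emph{type} $t(z)\in R$, which records its intersection numbers with tautological classes (Def.~\ref{type}). The next result holds for every datum of Hodge type such that $G^{\rm der}$ is simply connected and $G/G^{\rm der}\simeq\GG_m$.

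\begin{thm2}[Th.~\ref{average}]
Let $z$ be a cycle on the supersingular locus of $S_K$. Some linear combination of prime-to-$p$ Hecke translates of $z$ is rationally equivalent, on a toroidal compactification, to the tautological class $t(z)$.
\end{thm2}

Therefore a tautological relation can be pushed forward as soon as it is the type of a supersingular cycle. In case (O2), the subvariety $\Xv_1$ is the compact dual of a Hilbert modular variety for $F$, which is generically ordinary. We pass to a quadratic extension $F'/F$ in which all primes above $p$ are inert. For $F'$, the variety $\Xv_1$ defines a class in the middle dimension, and we write this class as a combination of types of supersingular families. These families are iterated $\PP^1$-bundles of the kind studied by Tian and Xiao (\cite{TX}).

Section 1 fixes the notation. In Section 2 we restrict tautological classes to the boundary, and deduce that all relations lie in $(\alpha)$. Theorem 2 is proved in Section 3, and the supersingular families are constructed in Section 4. Section 5 contains the proofs of Theorem 1 and its corollaries.

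\section{Tautological classes}

\subsection{Shimura varieties}\label{shimura}
Let $k$ be an algebraic closure of $\FF_p$ and $W$ its ring of Witt vectors. Fix embeddings of $\overline{\QQ}$ in $\CC$ and in an algebraic closure of $W[1/p]$. Let $(G,X)$ be a Shimura datum of Hodge type, with a reductive model of $G$ over $\ZZ_{(p)}$. We always assume
\begin{equation}\label{hyp}
G^{\rm der}\text{ is simply connected and }G/G^{\rm der}\simeq\GG_m.
\end{equation}
For $K=G(\ZZ_p)K^p$ with $K^p$ neat, there is a smooth canonical model over $W$ (\cite{Ki}). It has a smooth projective toroidal compactification whose boundary is a relative normal crossings divisor (\cite{MP}). We write $S_K\subset\Sbar_K$ for the special fibers. The group $G(\AA_f^p)$ acts on the tower $(S_K)_{K^p}$, whose transition maps are finite \'etale.

Let $S_K^{\sus}\subset S_K^0$ be the closed subsets of $S_K$ where the universal abelian variety is supersingular, respectively of $p$-rank zero. Both are proper, since the semi-abelian variety at a boundary point has a nonzero toric part. By \eqref{hyp}, the connected center of $G$ consists of the scalars. Hence $S_K^{\sus}$ is the basic Newton stratum. A point over a finite field is supersingular if and only if a power of its Frobenius in $G(\QQ_\ell)$ is central. In particular, $S_K^{\sus}$ does not depend on the symplectic embedding.

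Let $(G',X')\to(G,X)$ be an embedding of such data which extends to a closed immersion of the reductive models. For suitable levels, it induces a morphism $f\colon S'_{K'}\to S_K$. This morphism is finite, because both sides are finite over the same Siegel variety. It preserves the supersingular loci. We denote by $\check f\colon\Xv'\to\Xv$ the map of compact duals.

\subsection{The tautological ring}
Zhang defined a smooth morphism from $S_K$ to the stack of $G$-zips (\cite{Zh}). It extends to $\Sbar_K$ by \cite{GoKo}, and the extension is smooth by \cite{An}. Its fibers are the Ekedahl-Oort strata. We use the main result of \cite{WZ}.

\begin{theorem}[Wedhorn-Ziegler]\label{WZ}
There is an injective homomorphism of graded rings
\[
\theta\colon R=\CH^*(\Xv)\to\CH^*(\Sbar_K)
\]
which sends the Chern classes of a homogeneous vector bundle to those of the canonical extension of the associated automorphic bundle. The classes of the closed Ekedahl-Oort strata form a basis of its image.
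\end{theorem}

By definition, $T(S_K)$ is the image of $R$ in $\CH^*(S_K)$. We say that $\gamma\in R$ \emph{vanishes on $S_K$} if its image is zero. This condition does not depend on $K^p$, since pull-back along a finite \'etale cover is injective on rational Chow groups.

The bundles in Th.~\ref{WZ} are defined over $W$, so their characteristic classes are obtained by specialization from characteristic zero. It follows that the maps $R\to\CH^*(S_K)$ are compatible with Hecke translations, and with pull-back along $f$ and $\check f$.

The $p$-rank is the stable rank of the Hasse-Witt map, so it is constant on each stratum of $\Sbar_K$. Thus $S_K^0$ is a closed union of strata of $\Sbar_K$.

\subsection{The type of a cycle}
The top degree of $R$ is one-dimensional, so there is a number $c_K\in\QQ$ such that
\begin{equation}\label{prop}
\deg\theta(\gamma)=c_K\deg\gamma\qquad\text{for all }\gamma\text{ of top degree}.
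\end{equation}
The Hodge bundle is the pull-back of an ample bundle on the minimal compactification. Hence the top power of $\omega$ has positive degree, and $c_K\neq0$. This also shows that $c_K$ is invariant under Hecke translation, and that it is multiplied by the degree of the cover when $K$ is replaced by a subgroup.

\begin{definition}\label{type}
Let $z$ be an $m$-dimensional cycle on $S_K$ with proper support. Its type is the class $t(z)\in\CH_m(\Xv)$ such that
\[
\deg\bigl(\beta\cdot t(z)\bigr)=c_K^{-1}\deg\bigl(\theta(\beta)\cap z\bigr)\qquad\text{for all }\beta\in R^m.
\]
\end{definition}

This determines $t(z)$, by Poincar\'e duality on $\Xv$. The next lemma follows from \eqref{prop} and the projection formula.

\begin{lemma}\label{typeprop}\
\begin{enumerate}[(1)]
\item The type is invariant under pull-back to a higher level and under Hecke translation.
\item If $z=\theta(\gamma)$ in $\CH^*(\Sbar_K)$, then $t(z)=\gamma$.
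\item For $f$ as in \S\ref{shimura}, one has $t(f_*z)=c\,\check f_*t(z)$ for a nonzero constant $c$.
\end{enumerate}
\end{lemma}

\subsection{The compact duals}\label{duals}
The data (Sp) and (O) satisfy \eqref{hyp}. The first is of PEL type, and the second is of Hodge type by the Kuga-Satake construction. In both cases $\Xv$ is a product indexed by $\Sigma$, and $R=\bigotimes_\tau R_\tau$. Let $\iota\colon\Xv_1\to\Xv$ be the inclusion, and put
\[
\Jfr:=\Ker(\iota^*),\qquad \Bfr:=\Ima(\iota_*).
\]

In case (Sp), each factor is the Lagrangian Grassmannian of rank $g$, with tautological bundle $\Ecal_\tau$. The corresponding factor of $\Xv_1$ consists of the Lagrangians that contain a fixed nonzero vector. It is the zero locus of a section of $\Ecal_\tau^\vee$, so its class is $\pm\lambda_{g,\tau}$. The ring $R_\tau$ is generated by the Chern classes of $\Ecal_\tau$, subject to $c(\Ecal_\tau)c(\Ecal_\tau^\vee)=1$. Comparing with the same presentation in rank $g-1$, we see that $\Jfr$ is generated by the classes $\lambda_{g,\tau}$.

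In case (O), each factor is a quadric of dimension $n$, with tautological isotropic line bundle $\Lcal_\tau$. The ring $R_\tau$ is generated by $h_\tau=-c_1(\Lcal_\tau)$ and, if $n$ is even, by the Euler class $e_\tau$ of $\Lcal_\tau^\perp/\Lcal_\tau$. The latter has degree $n/2\geq2$. We put $e_\tau=0$ if $n$ is odd. In case (O1), the variety $\Xv_1$ is a point, and $\Jfr$ is generated by the $h_\tau$ and the $e_\tau$. In case (O2), it is a product of lines, one in each quadric. The class of a line is $h_\tau^{n-1}/2$, and $\Jfr$ is generated by the $h_\tau^2$ and the $e_\tau$.

In all cases $\iota^*$ is surjective. By the projection formula and Poincar\'e duality,
\begin{equation}\label{perp}
\Bfr=(\alpha)=\Jfr^\perp,\qquad \dim\Bfr=\dim\CH^*(\Xv_1).
\end{equation}

\section{The boundary}

In this section we are in case (Sp) or (O).

\subsection{Residues}\label{residues}
We first work over $\CC$. For $\tau\in\Sigma$, the standard representation defines a polarized real variation of Hodge structure. It has weight $1$ in case (Sp). In case (O), it has weight $0$ and Hodge numbers $(1,n,1)$. Since $K$ is neat, the local monodromies at the boundary are unipotent. Let $\Vcal_\tau$ be the canonical extension. Its subbundle $\Fil^1$ is the canonical extension of the automorphic bundle attached to $\Ecal_\tau$, respectively $\Lcal_\tau$, and we denote it by the same letter.

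Let $D$ be a connected component of the normalization of the boundary divisor. Let $N$ be the residue of the connection, an endomorphism of $\Vcal_\tau|_D$. Up to a scalar, $N$ is locally the $\tau$-component of the logarithm of the monodromy around $D$. This logarithm is a nonzero $F$-linear endomorphism, so $N\neq 0$. Let $a\geq1$ be maximal with $N^a\neq0$. The weight filtration of $N$ is a filtration by subbundles, with top quotient $\Vcal_\tau/\Ker(N^a)$.

\begin{lemma}\label{position}
The following hold at every point of $D$.
\begin{enumerate}[(1)]
\item In case \textup{(Sp)}, one has $a=1$ and $\Ecal_\tau\to\Vcal_\tau/\Ker(N)$ is surjective.
\item In case \textup{(O)}, the map $\Lcal_\tau\to\Vcal_\tau/\Ker(N^a)$ is injective. Either $a=2$ and $N^2$ has rank $1$, or $a=1$ and $\Ima(N)$ is isotropic of rank $2$. The second possibility does not occur in case \textup{(O1)}.
\end{enumerate}
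\end{lemma}

\begin{proof}
Let $N_1,\dots,N_s$ be the logarithms of the monodromies around the branches through the point, where $N_1$ corresponds to $D$. Let $\Fil^\bullet$ be the limit filtration. Choose $z_2,\dots,z_s$ with large imaginary parts, and put $u=\exp(\sum_{j>1}z_jN_j)$. By the nilpotent orbit theorem, $(N_1,u\Fil^\bullet)$ is a nilpotent orbit. Hence $u\Fil^\bullet$ and the weight filtration of $N_1$ form a polarized mixed Hodge structure (\cite{Sch}). Since $u$ commutes with $N_1$, we may check the assertions for $u\Fil^\bullet$.

In case (Sp), the top graded piece has type $(1,1)$, which gives (1). In case (O), it is a nonzero Hodge structure of weight $a>0$, with $\Fil^2=0$ and $\dim\Fil^1\leq1$. So it is either of rank $1$ and type $(1,1)$, or of rank $2$ and type $\{(1,0),(0,1)\}$. In both cases $\Fil^1$ injects into it. If $a=1$, the image of the logarithm of the monodromy is an isotropic plane in $V$, so the Witt index is $2$.
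\end{proof}

\begin{lemma}\label{flat}
The following bundles on $D$ are flat with finite monodromy: $\Vcal_\tau/\Ker(N)$ in case \textup{(Sp)}, and $\Ker(N)/\Ima(N)$ in case \textup{(O)} when $a=1$.
\end{lemma}

\begin{proof}
The residue $N$ acts trivially on the graded pieces of its weight filtration. So they inherit logarithmic connections on $D$, with nilpotent residues along the other branches of the boundary. Their monodromy is that of a punctured tubular neighborhood of the open part of $D$. It acts $F$-linearly, preserves a lattice, and commutes with $N$.

On the graded piece in question, it therefore preserves the symmetric form $\langle x,Ny\rangle$ in case (Sp), and $\langle x,y\rangle$ in case (O). Up to a scalar, this form is defined over $F$, and it is definite at every real place. Hence the monodromy is finite. The local monodromies are also unipotent, so they are trivial and the residues vanish.
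\end{proof}

\subsection{Vanishing on the boundary}

\begin{proposition}\label{boundary}
For $\beta\in\Jfr$, the class $\theta(\beta)$ is homologically trivial on the normalization of the boundary of $\Sbar_K$.
\end{proposition}

\begin{proof}
The normalized boundary is smooth and proper over $W$. So it suffices to show that the generators of $\Jfr$ given in \S\ref{duals} vanish in $H^*(D,\QQ)$, for $D$ as in \S\ref{residues}. A flat bundle with finite monodromy has no nonzero rational characteristic class of positive degree.

In case (Sp), Lemmas \ref{position} and \ref{flat} show that $\Ecal_\tau|_D$ has such a bundle, of positive rank, as a quotient. Hence $\lambda_{g,\tau}$ vanishes.

Suppose that we are in case (O) with $a=2$. Then $v\mapsto\langle Nv,Nv\rangle=-\langle v,N^2v\rangle$ trivializes $\Lcal_\tau^{\otimes2}$, so $h_\tau$ vanishes. Moreover, $N\Lcal_\tau$ is a non-degenerate line subbundle of $\Lcal_\tau^\perp/\Lcal_\tau$. If $n$ is even, the latter is thus an orthogonal sum of two bundles of odd rank, and $e_\tau$ vanishes.

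Finally, suppose that we are in case (O2) with $a=1$. Put $\Ical=\Ima(N)$, so that $\Ical^\perp=\Ker(N)$. The skew map $N$ gives a symplectic form on $\Ical^\vee=\Vcal_\tau/\Ical^\perp$. The total Chern class of $\Vcal_\tau$ is $1$, by Th.~\ref{WZ} and smooth proper base change. By Lem.~\ref{flat} we get $c(\Ical)^2=1$, and so $c(\Ical)=1$. Now $\Ical^\vee$ is an extension of $\Lcal_\tau^{-1}$ by $\Lcal_\tau$, which gives $h_\tau^2=0$. Furthermore, $\Ical\cap\Lcal_\tau^\perp$ is an isotropic line subbundle of $\Lcal_\tau^\perp/\Lcal_\tau$, and its orthogonal modulo itself is $\Ical^\perp/\Ical$. For $n$ even, we conclude that
\[
e_\tau=\pm c_1(\Ical\cap\Lcal_\tau^\perp)\cdot e(\Ical^\perp/\Ical)=0,
\]
since $\Ical^\perp/\Ical$ has rank $n-2>0$.
\end{proof}

\begin{corollary}\label{upper}
If $\gamma\in R$ has zero image in $H^*(S_K,\QQ_\ell)$, then $\gamma\in(\alpha)$.
\end{corollary}

\begin{proof}
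We may assume that $\gamma$ is homogeneous. By the theory of weights, the kernel of $H^*(\Sbar_K,\QQ_\ell)\to H^*(S_K,\QQ_\ell)$ is the image of the Gysin map from the normalized boundary. Let $\beta\in\Jfr$ have complementary degree. The projection formula and Prop.~\ref{boundary} give $\deg\theta(\beta\gamma)=0$. By \eqref{prop} and \eqref{perp}, we get $\gamma\in\Jfr^\perp=(\alpha)$.
\end{proof}

\section{Supersingular cycles}

In this section, $(G,X)$ is any datum as in \S\ref{shimura}, and $\mu$ is its Hodge cocharacter.

\subsection{Truncated displays}\label{displays}
Let $\Dcal_r$ be the stack over $k$ of $r$-truncated $(G,\mu)$-displays (\cite{BP}, \cite{La2}). It is a quotient $[H_r\backslash G_r]$, where $G_r$ is the Greenberg realization of $G$ modulo $p^r$. For $r=1$ it is the stack of $G$-zips, and $H_1$ is the zip group. The fibers of $G_r\to G_1$ are affine spaces, and $H_r\to H_1$ is surjective with connected unipotent kernel. We need two known facts.

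\begin{enumerate}[(D1)]
\item There are compatible smooth morphisms $\zeta_r\colon S_K\to\Dcal_r$, where $\zeta_1$ is Zhang's map. On $k$-points, $\zeta_r$ is the truncation of the Dieudonn\'e module with its crystalline tensors. In particular, it is constant on prime-to-$p$ Hecke orbits.
\item For $r$ large enough, two $k$-points have the same image under $\zeta_r$ if and only if their Dieudonn\'e modules with tensors are isomorphic, that is, if they lie in the same central leaf.
\end{enumerate}
For (D1), Imai, Kato and Youcis construct a smooth morphism to the stack of Gardner-Madapusi (\cite{IKY}, \cite{GM}), and the special fiber of this stack is a gerbe over $\Dcal_r$ by \cite{Dr}. Assertion (D2) is Vasiu's boundedness principle (\cite[Main Th.~A and \S3.1]{Va}). We fix $r$ as in (D2). Let $\Dcal_r^0\subset\Dcal_r$ be the closed substack of $p$-rank zero. It is the preimage of a union of points of $\Dcal_1$.

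The following lemma is a variant with supports of a result of Brokemper (\cite{Bro}). Chow groups of quotient stacks are those of \cite{EG}.

\begin{lemma}\label{stack}
Let $\Zcal\subset\Dcal_r^0$ be an integral closed substack. Then the class of $\zeta_r^{-1}(\Zcal)$ in $\CH^*(\Sbar_K)$ lies in $\theta(R)$.
\end{lemma}

\begin{proof}
Let $O$ be the $H_1$-orbit of a point $x\in G_1$, let $Y\subset G_r$ be its preimage, and let $A\subset Y$ be the fiber over $x$. Let $U$ be the reduced identity component of the stabilizer of $x$ in $H_r$. By \cite[Th.~8.1]{PWZ}, the group $U$ is unipotent. The map $H_r\times^UA\to Y$ is finite, surjective and equivariant. So $\CH_*([H_r\backslash Y])$ is a quotient of $\CH_*([U\backslash A])\simeq\CH_*(A)$, and it is spanned by the fundamental class.

By excision, $\CH_*(\Dcal_r^0)$ is spanned by the preimages of the orbit closures of $p$-rank zero. We write $[\Zcal]$ in terms of these, and apply flat pull-back along $\zeta_r$. This shows that $\zeta_r^{-1}(\Zcal)$ is rationally equivalent on $S_K^0$ to a combination of closed Ekedahl-Oort strata. As $S_K^0$ is closed in $\Sbar_K$, we conclude by Th.~\ref{WZ}.
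\end{proof}

\subsection{Hecke orbits}

\begin{lemma}\label{leaf}
The central leaf of a point of $S_K^{\sus}(k)$ is finite, and it is a single prime-to-$p$ Hecke orbit.
\end{lemma}

\begin{proof}
We use the uniformization of the basic locus (\cite[\S7.2]{XZ}, \cite[\S5]{HZZ}). It is a Hecke-equivariant bijection
\[
S_K^{\sus}(k)\simeq I(\QQ)\backslash X_\mu(b)\times G(\AA_f^p)/K^p.
\]
Here $X_\mu(b)$ is the set of Dieudonn\'e lattices with tensors in the basic isocrystal. The group $I$ is an inner form of $G$ with $I(\AA_f^p)=G(\AA_f^p)$, such that $I(\QQ_p)$ is the automorphism group of the isocrystal with tensors. A central leaf corresponds to an $I(\QQ_p)$-orbit in $X_\mu(b)$. So it has the form $I(\QQ)\backslash I(\AA_f)/U_pK^p$ for a compact open subgroup $U_p$ of $I(\QQ_p)$, and it is finite.

It remains to see that $I(\QQ)$ is dense in $I(\QQ_p)$. By \eqref{hyp}, the group $I^{\rm der}$ is simply connected and $I/I^{\rm der}\simeq\GG_m$. Thus $I^{\rm der}$ satisfies weak approximation, and $H^1(\QQ,I^{\rm der})$ injects into $H^1(\RR,I^{\rm der})$ (\cite[Ch.~6, 7]{PR}). By the second fact, the image of $I(\QQ)$ in $\QQ^\times$ contains $\QQ_{>0}$, which is dense in $\QQ_p^\times$. Together with the first fact, this gives the density.
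\end{proof}

Let $Y,Y'\subset S_K$ be irreducible closed subsets. We call $Y'$ a \emph{translate} of $Y$ if there is a prime-to-$p$ Hecke correspondence $S_K\leftarrow S_{K'}\to S_K$ and an irreducible closed subset of $S_{K'}$ whose two images are $Y$ and $Y'$.

\begin{proposition}\label{orbit}
Let $Y\subset S_K^{\sus}$ be irreducible and closed, and let $\Zcal$ be the closure of $\zeta_r(Y)$. Then the irreducible components of $\zeta_r^{-1}(\Zcal)$ are exactly the translates of $Y$.
\end{proposition}

\begin{proof}
Put $Z=\zeta_r^{-1}(\Zcal)$ and $Y^s=\zeta_r^{-1}(\zeta_r(Y))$. Since $\zeta_r$ is smooth, $Z$ is equidimensional and equals the closure of $Y^s$. The image of $Y\times_{\Dcal_r}S_K$ in $Y\times S_K$ is constructible, and its fibers over $Y$ are finite by (D2) and Lem.~\ref{leaf}. Its second projection is $Y^s$. Hence $Y^s$ is constructible and $\dim Z=\dim Y$. By (D1), every translate of $Y$ lies in $Z$, so it is a component of $Z$.

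Conversely, let $Y'$ be a component of $Z$. Choose a point $x'\in (Y'\cap Y^s)(k)$ that lies on no other component. It is in the central leaf of some $x\in Y(k)$. By Lem.~\ref{leaf}, some Hecke correspondence has a point $x''$ above $(x,x')$. Take a component of the preimage of $Y$ that passes through $x''$. Its second image is a translate of $Y$ which contains $x'$, so it equals $Y'$.
\end{proof}

\subsection{Averaging}
Fix $m\geq0$. Let $C$ be the direct limit, under pull-back, of the $\QQ$-vector spaces of $m$-dimensional cycles on $S_K^{\sus}$. It is a smooth representation of $G(\AA_f^p)$, whose $K^p$-invariants are the cycles on $S_K^{\sus}$.

\begin{theorem}\label{average}
Let $z$ be an $m$-dimensional cycle on $S_K^{\sus}$. The subrepresentation of $C$ generated by $z$ contains a $G(\AA_f^p)$-invariant cycle $z^\natural$ such that
\[
t(z^\natural)=t(z)\qquad\text{and}\qquad z^\natural=\theta(t(z))\ \text{ in }\CH^*(\Sbar_K).
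\]
\end{theorem}

\begin{proof}
For cycles at level $K$, define
\[
\Bigl(\sum_Y a_YY,\ \sum_Y b_YY\Bigr):=|c_K|^{-1}\sum_Y a_Yb_Y\deg(\omega^m\cap Y).
\]
This form is positive definite, because $\omega$ is ample on $S_K$. The transition maps are \'etale, so the form is compatible with pull-back. It therefore defines an invariant scalar product on $C$.

Let $\Zcal_1,\dots,\Zcal_s$ be the distinct substacks attached by Prop.~\ref{orbit} to the components of $z$. Let $C'\subset C$ consist of the cycles supported on $\bigcup_j\zeta_r^{-1}(\Zcal_j)$. At each level, this union has pure dimension $m$ and finitely many components. So $C'$ is an admissible subrepresentation which contains $z$. It has an invariant scalar product, and so it is semisimple.

Let $z^\natural$ be the projection of $z$ to the trivial isotypic component of $C'$. It lies in the subrepresentation generated by $z$. By Lem.~\ref{typeprop}(1), the type is an invariant linear map on $C'$. It thus kills the other isotypic components, and $t(z^\natural)=t(z)$.

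An invariant cycle has the same multiplicity along a subvariety and along its translates. The schemes $\zeta_r^{-1}(\Zcal_j)$ are reduced, since $\zeta_r$ is smooth. So Prop.~\ref{orbit} shows that $z^\natural$ is a linear combination of their fundamental cycles. By Lem.~\ref{stack}, we have $z^\natural=\theta(\gamma)$ for some $\gamma\in R$. Finally, $\gamma=t(z^\natural)$ by Lem.~\ref{typeprop}(2).
\end{proof}

\begin{corollary}\label{transfer}
Let $f\colon S'_{K'}\to S_K$ be as in \S\ref{shimura}. Let $\gamma\in\CH_m(\Xv')$ be the type of a cycle on the supersingular locus of $S'_{K'}$. If $\gamma$ vanishes on $S'_{K'}$, then $\check f_*\gamma$ vanishes on $S_K$.
\end{corollary}

\begin{proof}
Write $\gamma=t(z)$. By Th.~\ref{average}, the cycle $z^\natural$ has type $\gamma$ and is rationally equivalent to zero on $S'_{K'}$. Since $f$ is finite, the supersingular cycle $y=f_*z^\natural$ is rationally equivalent to zero on $S_K$. The kernel of $C\to\varinjlim\CH_m(S_K)$ is a subrepresentation, so it also contains $y^\natural$. By Th.~\ref{average} again, $t(y)$ vanishes on $S_K$. By Lem.~\ref{typeprop}(3), $t(y)=c\,\check f_*\gamma$ with $c\neq0$.
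\end{proof}

\section{Hilbert modular varieties}

\subsection{Lattice chains}\label{chains}
Let $\sigma$ denote the Frobenius. Fix an integer $e\geq1$ and put $q=p^e$. Let $N_0$ be a two-dimensional vector space over $W[1/p]$, with a $\sigma^{-e}$-linear bijection $\psi$ which is isoclinic of slope zero. Fix a lattice $M_0\subset N_0$. The \emph{index} of a lattice is its relative length with respect to $M_0$.

We call \emph{base} the perfection $B$ of a smooth connected projective $k$-variety. Every vector bundle on $B$ descends to a Frobenius twist of this variety. So it has rational Chern classes, and the degree of a zero-cycle on $B$ is defined up to a common power of $p$. A \emph{lattice} over $B$ is a locally free $W(\Ocal_B)$-submodule of $N_0\otimes_WW(\Ocal_B)$, of rank two, which spans it after inverting $p$.

\begin{definition}
Let $s\geq0$. An $s$-chain over $B$ is an increasing sequence of lattices $(\Lambda_i)_{i\in\ZZ}$ such that, for all $i$,
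\begin{enumerate}[(i)]
\item $\Lambda_i$ has index $i$ at every point, and $\Lambda_{i+1}/\Lambda_i$ is a line bundle on $B$;
\item $\Lambda_{i+2s}=p^{-s}\psi(\Lambda_i)$.
\end{enumerate}
We write $x_i:=c_1(\Lambda_{i+1}/\Lambda_i)$.
\end{definition}

A $0$-chain over $k$ exists, because $N_0$ has a basis fixed by $\psi$. By (ii), one has
\begin{equation}\label{period}
x_{i+2s}=q^{-1}x_i.
\end{equation}
The bundles $\Lambda_i/p\Lambda_i$ and $\Lambda_{i+1}/p\Lambda_{i+1}$ are extensions of the same two line bundles. Hence their Chern classes do not depend on $i$. On the other hand, (ii) shows that the shift $i\mapsto i+2s$ multiplies the $j$th Chern class by $q^{-j}$. Therefore
\begin{equation}\label{trivialc}
c(\Lambda_i/p\Lambda_i)=1.
\end{equation}

Let $\Lambda'$ be an $(s-1)$-chain over $B'$, and let $j\in\ZZ$. Let $B$ be the perfection of the $\PP^1$-bundle of lines in $p^{-1}\Lambda'_j/\Lambda'_j$. Over $B$, let $\Lambda_{j+1}$ be the preimage of the universal line, and put
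\begin{equation}\label{insert}
\Lambda_i=\Lambda'_i\quad(j+2-2s\leq i\leq j),\qquad\Lambda_{j+2}=p^{-1}\Lambda'_j.
\end{equation}
Then $\Lambda_{j+2}=p^{-s}\psi(\Lambda_{j+2-2s})$. So these lattices extend uniquely to an $s$-chain over $B$. By \eqref{trivialc},
\begin{equation}\label{cup}
x_j+x_{j+1}=0,\qquad x_jx_{j+1}=0.
\end{equation}
Moreover, $x_j$ has nonzero degree on the fibers of $B\to B'$.

\subsection{A spanning result}
Let $X_0,\dots,X_{2s-1}$ be variables. For a set $A$ of indices, write $X_A=\prod_{i\in A}X_i$.

\begin{proposition}\label{span}
Let $P=\sum_{|A|=s}c_AX_A$, with $c_A\in\QQ$. Assume that $P(x_0,\dots,x_{2s-1})$ has degree zero for every $s$-chain over a base of dimension $s$. Then $P=0$.
\end{proposition}

\begin{proof}
We use induction on $s$. The case $s=0$ is clear, so let $s\geq1$. Define $X_i$ for all $i\in\ZZ$ by $X_{i+2s}=q^{-1}X_i$, in agreement with \eqref{period}. Call a finite subset of $\ZZ$ \emph{reduced} if it injects into $\ZZ/2s$. Define $c_A$ for every reduced set $A$ with $s$ elements, by requiring that $c_AX_A$ depend only on the image of $A$ in $\ZZ/2s$. Then
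\begin{equation}\label{shift}
c_{A+2s}=q^sc_A.
\end{equation}

Fix $j\in\ZZ$, and write $P$ in the variables $X_{j+2-2s},\dots,X_{j+1}$. We evaluate it on the chain \eqref{insert}, where $\dim B'=s-1$. A monomial that contains neither $x_j$ nor $x_{j+1}$ is pulled back from $B'$, so it vanishes. A monomial that contains both vanishes by \eqref{cup}. Integrating over the fibers of $B\to B'$, we find that
\[
\sum_{A'}\bigl(c_{A'\cup\{j\}}-c_{A'\cup\{j+1\}}\bigr)\prod_{i\in A'}x'_i
\]
has degree zero on $B'$. Here $A'$ runs through the subsets of $\{j+2-2s,\dots,j-1\}$ with $s-1$ elements. This interval has $2s-2$ elements. So, by \eqref{period}, the classes $x'_i$ which occur are $x'_0,\dots,x'_{2s-3}$, up to order and fixed powers of $q$. The induction hypothesis gives
\begin{equation}\label{move}
c_{A'\cup\{j\}}=c_{A'\cup\{j+1\}}.
\end{equation}
Changing an element of $A'$ by $2s$ multiplies both sides by the same factor. So \eqref{move} holds for every reduced set $A'$ with $s-1$ elements that avoids $j$ and $j+1$ modulo $2s$.

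Thus $c_A$ does not change when an element of $A$ is increased by $1$, provided that the new set is reduced. Since $s<2s$, some residue class is not occupied by $A$. Going backwards around $\ZZ/2s$ from this class, we can increase the elements of $A$ one after another. This shows that $c_A=c_{A+1}$ for all $A$. By \eqref{shift} we get $c_A=q^sc_A$, and hence $c_A=0$.
\end{proof}

\subsection{Supersingular families}
Let $F'$ be a totally real field in which $p$ is unramified. Let $S^H$ be the special fiber of the Shimura variety of type (Sp) for $F'$ and $g=1$, at some level. It is the moduli space of abelian schemes of dimension $[F':\QQ]$, up to prime-to-$p$ isogeny, with an action of $\Ocal_{F',(p)}$ satisfying the determinant condition, a prime-to-$p$ polarization and a level structure.

Its compact dual is $(\PP^1)^{\Sigma'}$, where $\Sigma'$ is the set of embeddings of $F'$. Write $\Sigma'=\coprod_{\pfr\mid p}\Sigma'_\pfr$. For $A\subset\Sigma'$, let $\gamma_A$ be the class of the subvariety $(\PP^1)^A\times\{\text{point}\}$.

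\begin{theorem}\label{hilbert}
Assume that $A$ contains exactly half of the elements of $\Sigma'_\pfr$, for every $\pfr\mid p$. Then $\gamma_A$ is the type of a cycle on the supersingular locus of $S^H$.
\end{theorem}

\begin{proof}
Choose a supersingular point of $S^H$, and let $(M,\Phi)$ be its contravariant Dieudonn\'e module. Fix $\pfr$, of residue degree $e=2s$, and identify $\Sigma'_\pfr$ with $\ZZ/e$ by means of the Frobenius. The $\pfr$-part of $M$ is $\bigoplus_{i\in\ZZ/e}M_i$. Each $M_i$ has rank two and is self-dual for the alternating form given by the polarization, and $\Phi M_i\subset M_{i+1}$ has colength one. Put $N_0=M_0[1/p]$ and $\psi=p^s\Phi^{-e}$. Since $M$ is supersingular, $\psi$ is isoclinic of slope zero.

Let $\Lambda$ be an $s$-chain over a base $B$, and put $\widetilde M_i=\Phi^i\Lambda_i$. By (ii), this lattice depends only on $i$ modulo $e$. By (i), the quotient $\widetilde M_{i+1}/\Phi\widetilde M_i$ is a line bundle. Both $\Lambda_i$ and $\Phi^{-i}M_i$ have index $i$. So $\widetilde M_i$ has the same determinant as $M_i$, and it is therefore self-dual.

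Choose such a chain for every $\pfr$, and let $\widetilde B$ be the product of the bases. Over a perfect ring, $p$-divisible groups are classified by their Dieudonn\'e modules (Gabber; see \cite{La1}). We thus obtain a principally polarized $p$-divisible group over $\widetilde B$, with an action of $\Ocal_{F'}$ satisfying the determinant condition, and with a quasi-isogeny to the constant one. Modifying the constant abelian scheme by this quasi-isogeny gives a morphism from $\widetilde B$ to the supersingular locus of $S^H$. It descends to a projective variety with perfection $\widetilde B$, and so it defines a cycle.

The Verschiebung maps $\widetilde M_{i+1}/\Phi\widetilde M_i$ bijectively and $\sigma^{-1}$-linearly onto the $i$th summand $\omega_i$ of the Hodge bundle. Hence
\[
c_1(\omega_i)=p^{-1}\cdot p^{i+1}x_i=p^ix_i.
\]
Take each base of dimension $s=|\Sigma'_\pfr|/2$. For $A'\subset\Sigma'$ with $|A'|=|A|$, the class $\prod_{i\in A'}c_1(\omega_i)$ vanishes on $\widetilde B$ unless $A'$ contains half of each $\Sigma'_\pfr$. If it does, the degree of this class is the product of the degrees on the factors. By Prop.~\ref{span}, the linear forms given by these degrees span the dual of the space with basis these sets $A'$. So a linear combination of our cycles has nonzero degree for $A'=A$, and degree zero for all other $A'$. Its type is a nonzero multiple of $\gamma_A$.
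\end{proof}

\section{The tautological ring}

\subsection{Main result}

\begin{theorem}\label{main}
In cases \textup{(Sp)} and \textup{(O)}, the kernels of $R\to\CH^*(S_K)$ and of $R\to H^*(S_K,\QQ_\ell)$ are both equal to $(\alpha)$.
\end{theorem}

The first kernel is contained in the second, and the second is contained in $(\alpha)$ by Cor.~\ref{upper}. It remains to show that $\alpha$ vanishes on $S_K$. We treat the three cases in turn.

\subsection{The symplectic case}\label{sympl}
This is van der Geer's argument (\cite{vdG}). Let $\pi\colon\mathcal A\to S_K$ be the universal abelian scheme. Its Hodge bundle $\Ecal=\bigoplus_\tau\Ecal_\tau$ has rank $gd$. The relative tangent bundle of $\pi$ is pulled back from $S_K$, so the Grothendieck-Riemann-Roch theorem gives $\operatorname{ch}(R\pi_*\Ocal_{\mathcal A})=0$. The polarization identifies $R^i\pi_*\Ocal_{\mathcal A}$ with $\bigwedge^i\Ecal^\vee$. The part of degree $gd$ of $\sum_i(-1)^i\operatorname{ch}(\bigwedge^i\Ecal^\vee)$ is $c_{gd}(\Ecal)$, which is the image of $\prod_\tau\lambda_{g,\tau}$. So $\alpha$ vanishes on $S_K$.

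\subsection{The case of Witt index one}
Here $\alpha$ is the class of a point. No connected component of $S_K$ is proper, so every closed point lies on a non-proper irreducible closed curve. The normalization of this curve is affine. Its Picard group is torsion, because $k=\overline\FF_p$. Hence $\CH_0(S_K)=0$.

\subsection{The case of Witt index two}
Let $Q$ be the quadratic form on $V$. The self-dual $\Ocal_{F,(p)}$-lattice of $V$ is an orthogonal sum $U_1\oplus U_2\oplus L_0$, where $U_1$ and $U_2$ are hyperbolic planes and $L_0$ is totally positive of rank $n-2$. As $p$ is odd, there is a vector $v\in L_0$ such that $Q(v)$ is a unit. Choose a totally positive $\delta\in\Ocal_{F,(p)}^\times$ which is a non-square modulo every prime above $p$. Choose $u\in U_2$ with $Q(u)=-\delta Q(v)$. Consider the subspaces
\[
V_4=(U_1\otimes F)\oplus Fu\oplus Fv\quad\subset\quad V_5=\bigl((U_1\oplus U_2)\otimes F\bigr)\oplus Fv\quad\subset\quad V.
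\]
They have signatures $(2,2)$ and $(3,2)$ at every real place, and they meet the lattice in self-dual direct summands.

The space $V_5$ is split, so $GSpin(V_5)\simeq GSp_4$. Its Shimura datum is the one of type (Sp) with $g=2$, and we denote its special fiber by $S'$.

The space $V_4$ is isotropic, with discriminant field $F'=F(\sqrt\delta)$. So its even Clifford algebra is $M_2(F')$, and its Shimura datum is that of the Hilbert modular variety $S^H$ for $F'$. The field $F'$ is totally real, and every prime of $F$ above $p$ is inert in it.

By \S\ref{shimura}, we obtain finite morphisms
\[
S^H\xrightarrow{\ f_1\ }S'\xrightarrow{\ f_2\ }S_K.
\]
On the factor $\tau$ of the compact duals, they induce the linear embeddings of a quadric surface $\PP^1\times\PP^1$ in a quadric threefold, and of the latter in the quadric of dimension $n$. The two factors $\PP^1$ correspond to the two embeddings of $F'$ above $\tau$.

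Let $A\subset\Sigma'$ contain exactly one embedding above each $\tau\in\Sigma$. Then $\gamma_A$ is the class of a product of lines, one on each quadric surface. Therefore $\alpha':=\check f_{1*}\gamma_A$ is the class of a product of lines in the compact dual of $S'$, and
\[
\check f_{2*}\alpha'=\alpha.
\]

The primes above $p$ are inert in $F'/F$, so $A$ contains half of each $\Sigma'_\pfr$. By Th.~\ref{hilbert} and Lem.~\ref{typeprop}(3), the class $\alpha'$ is the type of a supersingular cycle on $S'$. On the Lagrangian Grassmannian of rank two, the class of a line is $\lambda_2$. So $\alpha'=\prod_\tau\lambda_{2,\tau}$, and this class vanishes on $S'$ by \S\ref{sympl}. Now Cor.~\ref{transfer}, applied to $f_2$, shows that $\alpha$ vanishes on $S_K$. The proof of Th.~\ref{main} is complete.

\subsection{Strata and the Hodge class}
By Th.~\ref{WZ}, the classes of the closed Ekedahl-Oort strata form a basis of $R$. By Th.~\ref{main} and \eqref{perp}, the space of relations between them on $S_K$ has dimension $\dim\CH^*(\Xv_1)$. This number is $2^{(g-1)d}$, $1$ and $2^d$ in the three cases, which proves Corollary 1.

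By \eqref{perp}, the intersection pairing identifies $T(S_K)$ with the dual of $\Jfr$. The description of \S\ref{duals} shows that $\Jfr$ is zero in degrees less than $\rho$. Hence $T(S_K)$ is zero in degrees greater than $\dim(S_K)-\rho$. In degree $\rho$, the ideal $\Jfr$ contains $\lambda_{g,\tau}$, $h_\tau$ or $h_\tau^2$. Up to sign, this is the class of a subvariety of $\Xv$. Since $\omega$ is the image of an anti-ample class of $\Xv$, it follows that $\omega^{\dim(S_K)-\rho}\neq0$. This proves Corollary 2.

\subsection{Characteristic zero}
For $F=\QQ$, the relation of case (O2) also holds over $\CC$. This extends the relation of \cite{GK} from K3 lattices to all lattices of Witt index two.

\begin{proposition}\label{charzero}
Let $(V,Q)$ be a rational quadratic space of signature $(n,2)$ and Witt index $2$, with $n\geq3$. Let $Y$ be the quotient of the associated hermitian symmetric domain by a neat arithmetic group, and let $\lambda$ be the class of the tautological line bundle. Then $\lambda^{n-1}=0$ in $\CH^*(Y)$.
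\end{proposition}

\begin{proof}
The assertion depends only on the commensurability class of the group. For $n=3$, we may thus assume that $Y$ is a Siegel threefold. Then $\lambda^2=2\lambda_2=0$ by \cite{vdG}.

Let $n\geq4$, and fix an even lattice in $V$. Choose a lattice vector $v$ with $Q(v)>0$ such that $v^\perp$ has Witt index $2$. Consider the special divisors of the lattice vectors of norm $m^2Q(v)$, for $m\geq1$. A theorem of Bruinier (\cite{Bru}) says that, when $V$ is isotropic, any infinite set of non-empty special divisors supports the divisor of a Borcherds product of nonzero weight. After passing to a finite cover of $Y$, the class $\lambda$ is therefore a linear combination of components of these divisors.

By Witt's theorem, each such component is the image, under a finite morphism, of a neat arithmetic quotient attached to $v^\perp$. On that quotient, $\lambda^{n-2}=0$ by induction. The projection formula gives $\lambda^{n-1}=0$ on $Y$.
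\end{proof}

\end{document}
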